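\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\htop}{h_{\operatorname{top}}}
\numberwithin{equation}{section}

\title[Entire functions have infinite entropy]{A short proof that transcendental entire functions have infinite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a transcendental entire function covers some round disk or round annulus over itself any prescribed number of times, and hence has infinite topological entropy.
\end{abstract}

\maketitle

\section{Introduction}

A rational function of degree $d\ge 2$ has topological entropy $\log d$. The lower bound is due to Misiurewicz and Przytycki \cite{MP}, and the upper bound to Gromov \cite{Gromov} and Lyubich \cite{Lyubich}. For transcendental entire functions the entropy is infinite. This was shown independently by Wendt \cite{Wendt} and by Benini, Forn{\ae}ss and Peters \cite{BFP}, who had first dealt with functions having an omitted value \cite{BFPomit}. See \cite{ABFP21} for an extension to H\'enon maps, and \cite{ABFP26} for recent work on measures of infinite entropy.

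Let $N\ge 1$ be an integer. We say that an open set $V\subset\C$ \emph{covers itself $N$ times} under $f$ if each $w\in V$ has at least $N$ preimages in $V$, counted with multiplicity. In particular $V\subset f(V)$. The main theorem of \cite{BFP} asserts that, for every transcendental entire $f$ and every $N$, some non-empty bounded open set has this property. Its proof combines estimates for the hyperbolic metric of $\C\setminus\{0,1\}$, $N$-th roots on simply connected domains, and the construction of slit domains with uniform hyperbolic bounds, and is divided into three cases. Wendt's argument aims at the entropy directly. It uses the Ahlfors Five Islands Theorem or polynomial-like maps, according to whether the rescalings $f(nz)/n$ fail to be quasi-normal or not.

The purpose of this note is to prove the covering theorem of \cite{BFP} by one application each of the theorems of Montel and Rouch\'e. The argument gives slightly more, since the set can be taken from a fixed list of three, at every large scale.

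\begin{theorem}\label{main}
Let $f$ be a transcendental entire function and let $N\ge 1$. For every sufficiently large $R$, at least one of the sets
$$
\{|z|<3R\},\qquad \{|z|<R\},\qquad \{2R<|z|<3R\}
$$
covers itself $N$ times under $f$.
\end{theorem}

Infinite entropy is then a consequence of the following case of \cite[Theorem 1.2]{BFP}. It plays no role in the proof of Theorem~\ref{main}. For completeness it is proved in the Appendix, where entropy is also defined.

\begin{theorem}\label{entropy}
If a non-empty bounded open set covers itself $N$ times under a non-constant entire function $f$, then $\htop(f)\ge\log N$.
\end{theorem}

Several ingredients of our proof of Theorem~\ref{main} are borrowed. Wendt \cite[Section 6]{Wendt} rescales $f$ and obtains a large degree from a circle on which the rescaled maps tend to infinity; the same use of a circle occurs in Case IIa of \cite{BFP}. That two well separated omitted values force $|f|$ to be large on a circle is the mechanism behind \cite[Theorem 2.2]{RS} and the covering lemmas of \cite{BFP}, where a neighborhood of a poorly covered value is also removed from the domain. Discarding boundedly many preimages before applying Montel's Theorem is the classical device from the theory of quasi-normal families \cite[Appendix]{Schiff}.

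The simplification comes from applying the negation of the theorem twice: first to the large disk, and then to whichever smaller set lies away from the poorly covered value just found. This supplies two separated values for Montel's Theorem. No preimages have to be constructed, so roots, slit domains and islands are not needed.

\section{Proof of the main theorem}

\subsection*{Notation}

We write $\Delta_r=\{|z|<r\}$, $A(r,s)=\{r<|z|<s\}$ and $M(r)=\max_{|z|=r}|f(z)|$. Preimages and zeros are counted with multiplicity.

\subsection*{Classical facts}

Besides Rouch\'e's Theorem we use the following textbook results; see for instance \cite{Schiff} for the first two.

\begin{itemize}
\item \emph{Montel's Theorem.} A sequence of holomorphic functions on a domain, all omitting $0$ and $1$, has a subsequence that converges locally uniformly, either to a holomorphic function or to $\infty$.
\item \emph{Picard's Theorem}, in the weak form that a transcendental entire function takes some value infinitely often.
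\item If $f$ is transcendental, then $M(r)/r\to\infty$ as $r\to\infty$. This is Cauchy's estimate for a non-zero Taylor coefficient of index at least $2$.
\end{itemize}

\subsection*{Main proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the conclusion fails along a sequence $R_n\to\infty$, and put $f_n(z)=f(R_nz)/R_n$. Then none of $\Delta_3$, $\Delta_1$ and $A(2,3)$ covers itself $N$ times under $f_n$.

\smallskip
\noindent{\bf Step 1: two omitted values.}
Choose $a_n\in\Delta_3$ with fewer than $N$ preimages in $\Delta_3$ under $f_n$. The sets $\Delta_1$ and $A(2,3)$ are at distance $1$ from each other, so one of them, say $U_n$, is at distance at least $1/2$ from $a_n$. Choose $b_n\in U_n$ with fewer than $N$ preimages in $U_n$. Then
$$
1/2\le |a_n-b_n|<6,
$$
and $f_n$ sends fewer than $2N$ points of $U_n$ into $\{a_n,b_n\}$. But $U_n$ contains $2N$ of the pairwise disjoint annuli
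$$
A\Big(\frac{j}{2N},\frac{j+1}{2N}\Big),\qquad j=0,\dots,6N-1,
$$
so on one of these $f_n$ omits both $a_n$ and $b_n$. After passing to a subsequence, this is the same annulus $A$ for all $n$. Fix a circle $\gamma=\{|z|=t\}\subset A$.

\smallskip
\noindent{\bf Step 2: $f_n$ is large on $\gamma$.}
The functions $g_n=(f_n-a_n)/(b_n-a_n)$ omit $0$ and $1$ on $A$, and
$$
\max_\gamma|g_n|\ \ge\ \frac16\Big(\frac{M(tR_n)}{R_n}-3\Big)\longrightarrow\infty .
$$
Hence no subsequence converges locally uniformly to a holomorphic function on $A$. By Montel's Theorem we may assume, after passing to a further subsequence, that $g_n\to\infty$ uniformly on $\gamma$. Thus for large $n$
\begin{equation}\label{large}
|f_n-a_n|\ge |g_n|/2>6\qquad\text{on }\gamma .
\end{equation}

\smallskip
\noindent{\bf Step 3: counting preimages.}
Let $c$ be a value that $f$ takes infinitely often. For large $n$ we have $|a_n-c/R_n|<6$. By \eqref{large} and Rouch\'e's Theorem, $f_n-c/R_n$ has as many zeros in $\Delta_t\subset\Delta_3$ as $f_n-a_n$, hence fewer than $N$. In other words, $f$ takes the value $c$ fewer than $N$ times in $\Delta_{tR_n}$. Since $tR_n\to\infty$, this contradicts the choice of $c$.
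\end{proof}

\begin{example}
Both shapes are needed in Theorem~\ref{main}. For $f(z)=e^z$ the two disks contain the omitted value $0$, so it is the annulus that covers itself. For the opposite behavior take, as in \cite{BFP}, a product with sparse zeros, say $f(z)=\prod_{k\ge1}(1-z/10^k)$. If $R=10^m$ with $m\ge4$, then on $A(2R,3R)$
$$
|f|\ \ge\ \prod_{k\le m}10^{m-k}\prod_{k>m}\big(1-3\cdot10^{m-k}\big)\ \ge\ \tfrac23\,10^{m(m-1)/2}\ >\ 3R .
$$
This annulus is therefore disjoint from its image.
\end{example}

\begin{remark}
Some input of the strength of Montel's Theorem is to be expected, because Theorem~\ref{main} implies Picard's Little Theorem. Indeed, a non-constant entire function omitting $0$ and $1$ can be written as $e^{2\pi i f}$, where $f$ is non-constant and omits every integer. Such an $f$ is transcendental, while for $R>1$ each of the three sets contains an integer.
\end{remark}

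\section*{Appendix: From coverings to entropy}

We use the same notion of entropy as \cite{BFP}.

\begin{defn}
Let $f$ be entire and let $X\subset\C$ be compact. For $n\ge1$ and $\delta>0$, let $K(n,\delta)$ be the largest number of orbit segments $(z,f(z),\dots,f^{n-1}(z))$ contained in $X$, any two of which differ by more than $\delta$ in some coordinate. Set
$$
\htop(X,f)=\sup_{\delta>0}\ \limsup_{n\to\infty}\frac1n\log K(n,\delta),
\qquad
\htop(f)=\sup_X\htop(X,f).
$$
\end{defn}

The argument below is that of \cite[Appendix]{BFP}, which goes back to \cite{MP}, with slightly different bookkeeping.

\begin{proof}[Proof of Theorem~\ref{entropy}]
Let $V$ be the given set, let $X=\overline V$, and let $\mathcal C$ be the finite set of critical points of $f$ in $X$. Fix $y_0\in V$ outside the periodic cycles that meet $\mathcal C$. These cycles are super-attracting, so their union has an open neighborhood $T$ with $f(T)\subset T$ and $y_0\notin T$. If there are no such cycles, take $T=\emptyset$.

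Let $x_1,\dots,x_s$ be the non-periodic points of $\mathcal C$, and fix $m\ge1$. Choose open disks $B_i\ni x_i$ such that $f^k(B_i)\cap B_i=\emptyset$ for $1\le k\le m$, and put $B=\bigcup_i B_i$. Among any $m$ consecutive points of an orbit, at most $s$ lie in $B$. The compact set $Y=X\setminus(T\cup B)$ contains no critical point, so $f$ is injective near each of its points. By compactness there is $\delta>0$ such that distinct points of $Y$ with the same image are more than $\delta$ apart.

We assign \emph{children} to each $y\in V\setminus T$, noting that no preimage of $y$ lies in $T$. If $y$ has a preimage in $V\cap B$, we choose one such preimage as its only child. Otherwise all preimages of $y$ in $V$ lie in $Y$ and are simple, and we choose $N$ distinct ones as its children. In both cases the children belong to $V\setminus T$, and two children of the same point are more than $\delta$ apart.

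Let $n=\ell m$ with $\ell\ge1$, and consider the chains $(y_1,\dots,y_n)$ in which each $y_k$ is a child of $y_{k-1}$. Read backwards, they are orbit segments in $X$. Two different chains differ by more than $\delta$ at the first index where they disagree, so there are at most $K(n,\delta)$ chains.

Now pick a chain at random, choosing uniformly among the children at each step. In any chain at least $\ell(m-s)$ of the points $y_k$ lie outside $B$, and each of these was chosen with probability $1/N$. Every chain thus has probability at most $N^{-\ell(m-s)}$, whence
$$
K(\ell m,\delta)\ge N^{\ell(m-s)} .
$$
Letting $\ell\to\infty$ gives $\htop(X,f)\ge(1-s/m)\log N$. Since $s$ does not depend on $m$, the theorem follows by letting $m\to\infty$.
\end{proof}

\end{document}
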